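\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\p}{\mathfrak p}
\newcommand{\s}{\mathfrak s}
\newcommand{\ag}{\mathfrak a}
\newcommand{\bg}{\mathfrak b}
\newcommand{\cg}{\mathfrak c}
\newcommand{\tg}{\mathfrak t}
\newcommand{\el}{\mathfrak l}
\newcommand{\slg}{\mathfrak{sl}}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\prm}{\operatorname{par}}
\newcommand{\trdeg}{\operatorname{trdeg}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem*{cor}{Corollary}
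\theoremstyle{definition}
\newtheorem{df}{Definition}
\newtheorem{ex}{Example}

\title[Parameters of homogeneous spaces]{The number of parameters in Lie's classification of homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 17B66; Secondary: 14C05, 17B56, 57S20}
\keywords{Lie algebras of vector fields, homogeneous spaces, Hilbert schemes of points, Lie algebra cohomology}

\begin{document}
\begin{abstract}
We determine the asymptotic size of Lie's classification problem in every dimension $n\ge4$. Up to local equivalence, the transitive $d$-dimensional Lie algebras of vector fields on $\C^n$ depend on $\dim\Hilb^d(\C^{n-1})+O(d^{2-2/(n-2)})$ parameters, a number of order $d^{2-2/(n-1)}$. For non-solvable algebras the exact order is $d^{2-2/(n-2)}$. The generic members of the largest families have an abelian ideal of bounded codimension. The proofs use minimal invariant foliations and degeneration to monomial vector fields.
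\end{abstract}

\maketitle

\section{Introduction}

Sophus Lie asked for a list of all finite-dimensional transitive Lie algebras of vector fields in $n$ variables up to a change of coordinates, that is, for a local description of all $n$-dimensional homogeneous spaces. How much is known depends strongly on~$n$:
\begin{itemize}
\item for $n\le2$ there are complete lists~\cite{lie,gko};
\item for $n=3$ Lie treated the primitive and some imprimitive algebras, Amaldi~\cite{am} continued this work, and Doubrov~\cite{dou} listed the non-solvable algebras; see~\cite{sch,abg} for later results;
\item for $n\ge4$ the primitive algebras are understood through the work of Morozov and Dynkin (see the survey~\cite{dr}), while the imprimitive ones have been studied in special classes, as in~\cite{post,abs}.
\end{itemize}
Doubrov also identified an obstacle in the solvable case. Every ideal of finite codimension in a polynomial ring in $n-1$ variables gives a transitive algebra in $n$ variables, so Lie's problem contains the description of the Hilbert scheme of points of $\C^{n-1}$. This leaves open how much harder the whole problem is. A general homogeneous space is a tower of fibrations, and each level brings its own modules and cocycles.

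We show that, measured by the number of parameters, the whole problem is asymptotically no larger than this one part of it. Let $\mu_n(d)$ be the number of parameters on which the transitive algebras of dimension $d$ in $n$ variables depend, and let $\nu_n(d)$ be the same number for non-solvable algebras. For every $n\ge4$ we prove that
\[
\mu_n(d)=\dim\Hilb^d(\C^{n-1})+O\big(d^{2-\frac2{n-2}}\big),\qquad
\nu_n(d)\asymp d^{2-\frac2{n-2}}.
\]
The main term of the first formula has order $d^{2-2/(n-1)}$. So non-solvability lowers the growth exactly as much as the loss of one variable does. The idea is to divide by a minimal invariant foliation and to count separately the parameters of the base, of an invariant space of sections of a vector bundle, and of an extension class. Only the second count contributes to the main term.

The model for such results is the theorem of Neretin~\cite{ner} that all Lie algebras of dimension $d$ depend on $\frac2{27}d^3+O(d^{8/3})$ parameters. We know of no earlier upper bound of this kind that exploits a fixed number $n\ge4$ of variables. Bondarenko and Petravchuk~\cite{bp} used intransitive algebras to prove that the classification in four variables is wild. For transitive algebras, by contrast, our formula grows more slowly than $d^2$, the rate for pairs of $d\times d$ matrices. The order of $\dim\Hilb^d(\C^m)$ was found by Iarrobino~\cite{ia} and Brian\c con and Iarrobino~\cite{bi}. From the theory of Hilbert schemes we borrow degeneration to Borel-fixed points and the use of duality in two variables (see~\cite{rs}). The lower bounds come directly from~\cite{dou} and~\cite{ia}; the new results are the upper bounds.

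Section~\ref{s:par} contains the definitions, examples and main statements. Section~\ref{s:fol} describes minimal invariant foliations. We count invariant spaces of sections in Section~\ref{s:sec}, estimate the cohomology in Section~\ref{s:coh}, and treat non-solvable algebras in Section~\ref{s:ns}. The proofs are completed in Section~\ref{s:proof}, and Section~\ref{s:real} deals with the real case. Appendix~A collects the results.

\section{Parameters of homogeneous spaces}\label{s:par}

\subsection{Pairs of Lie algebras and their parameters}
We work over $\C$ until Section~\ref{s:real}. A \emph{pair} $(\g,\g_0)$ consists of a finite-dimensional Lie algebra and a subalgebra. Its \emph{codimension} is $\dim\g/\g_0$, and it is \emph{effective} if $\g_0$ contains no non-zero ideal of~$\g$. Local equivalence classes of transitive Lie algebras of vector fields in $n$ variables correspond bijectively to isomorphism classes of effective pairs of codimension~$n$~\cite{gs,dr}.

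\begin{df}
A pair is \emph{defined over} a field $K\subset\C$ if its structure constants lie in $K$ for some basis of $\g$ extending a basis of~$\g_0$. Let $\prm(\g,\g_0)$ be the least transcendence degree of such a field over~$\Q$. Let $\mu_n(d)$ be the maximum of $\prm(\g,\g_0)$ over all effective pairs of codimension $n$ with $\dim\g=d$, and $\nu_n(d)$ the maximum over those with $\g$ non-solvable.
\end{df}

These are the numbers of parameters in the usual geometric sense. The structure constants of the pairs in question form a variety over $\Q$, acted on by the group $P$ of changes of adapted basis. By Rosenlicht's theorem~\cite{ros} and Noetherian induction, this variety is a finite disjoint union of invariant $\Q$-subvarieties $X_i$ having geometric quotients $Z_i=X_i/P$. Let $z\in Z_i$ correspond to $(\g,\g_0)$. Every field of definition of the pair contains $\Q(z)$, and the orbit over $z$ has a point over the algebraic closure of $\Q(z)$. Hence
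\begin{equation}\label{e:ros}
\prm(\g,\g_0)=\trdeg\Q(z),
\end{equation}
and the maximum of this number is $\max\dim Z_i$.

Suppose that some data are defined over a field $K$ of finite transcendence degree. We say that a further object \emph{costs at most $b$ parameters} if it is defined over an extension of $K$ of transcendence degree at most~$b$. For instance, this holds for any point of a $K$-variety of dimension~$b$.

We write $a\ls b$ or $a=O(b)$ if $|a|\le Cb$, and $a\asymp b$ if $a\ls b\ls a$ for large~$d$. All constants depend only on $n$, or on integers $m,r\le n$. We put $a_+=\max(a,0)$ and
\[
\eta_m(d)=\dim\Hilb^d(\C^m),\qquad
\omega(m)=\begin{cases}1,&m\le2,\\ 2-2/m,&m\ge2.\end{cases}
\]

\subsection{Examples and main results}

\begin{ex}[{\cite[Section~7]{dou}}]\label{ex1}
Let $I$ be an ideal of codimension $e\ge1$ in $\C[\pa_1,\dots,\pa_m]$, and let $V_I$ be the $e$-dimensional space of functions annihilated by~$I$. Then
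\[
\g_I=\langle\pa_1,\dots,\pa_m,\ f(x)\pa_z\mid f\in V_I\rangle
\]
is transitive in $m+1$ variables and has dimension $m+e$. Assume that the origin is not a zero of~$I$. Then $[\g_I,\g_I]=V_I\pa_z$, and $I$ is the annihilator of this ideal in the symmetric algebra of $\g_I/[\g_I,\g_I]$. So some $GL_m$-translate of $I$ is defined over any field of definition of $\g_I$, and $\prm\ge\trdeg\Q(I)-m^2$. The components of the Hilbert scheme are invariant under translations, so their generic points satisfy our assumption. Therefore
\begin{equation}\label{e:low1}
\mu_n(d)\ge\eta_{n-1}(d-n+1)-(n-1)^2.
\end{equation}
\end{ex}

\begin{ex}\label{ex2}
The algebra $\g_I\times\langle\pa_w,w\pa_w,w^2\pa_w\rangle$ is transitive in $m+2$ variables and has radical $\g_I$. The same argument gives
\begin{equation}\label{e:low2}
\nu_n(d)\ge\eta_{n-2}(d-n-1)-(n-2)^2.
\end{equation}
\end{ex}

\begin{ex}[\cite{ia}]\label{ex3}
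Adding a point to a subscheme shows that $\eta_m$ is increasing and that $\eta_m(d)\ge md$. For $m\ge3$ there are larger families. Any space of forms of degree $k$ spans an ideal together with all forms of higher degree. Taking subspaces of half the dimension and adding points to adjust the length, we get
\[
\eta_m(d)\ge\Big(\frac{m^2}{4\,(m!)^{2/m}}+o(1)\Big)d^{2-2/m}.
\]
Thus $d^{\omega(m)}\ls\eta_m(d)$ for all $m\ge1$.
\end{ex}

Our main results say that these examples cannot be substantially improved.

\begin{thm}\label{t1}
For every $n\ge4$,
\[
\mu_n(d)=\dim\Hilb^d(\C^{n-1})+O\big(d^{2-\frac2{n-2}}\big).
\]
In particular, $\mu_n(d)/\eta_{n-1}(d)\to1$ as $d\to\infty$, and $\mu_n(d)\asymp d^{2-\frac2{n-1}}$.
\end{thm}

\begin{thm}\label{t2}
For every $n\ge4$ we have $\nu_n(d)\asymp d^{2-\frac2{n-2}}$.
\end{thm}

\begin{thm}\label{t3}
For every $n\ge4$ there is a constant $C$ with the following property. Let $(\g,\g_0)$ be an effective pair of codimension $n$ with $\dim\g=d$ and $\prm(\g,\g_0)>Cd^{2-\frac2{n-2}}$. Then $\g$ is solvable and has an abelian ideal $V$ with one-dimensional orbits such that
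\[
\prm(\g,\g_0)\le C\,d^{2-\frac2{n-1}}\,(\dim\g/V)^{-c},\qquad c=\frac2{(n-1)^2(n-2)}.
\]
\end{thm}

In particular, if $\prm(\g,\g_0)\ge\eps\mu_n(d)$ and $d$ is large, then $\dim\g/V$ is bounded in terms of $n$ and~$\eps$. Like $\g_I$, such an algebra is an extension of an algebra of bounded dimension by a space of functions of $n-1$ variables.

\section{Minimal invariant foliations}\label{s:fol}

\subsection{Homogeneous vector bundles}\label{ss:bun}
Let $F=\C[[x_1,\dots,x_m]]^r$, and let $\D$ be the Lie algebra of all operators $\sum a_i(x)\pa_i+A(x)$ on $F$, where the $a_i$ are scalar series and $A$ is a matrix series. Put $\deg x_i=1$, $\deg\pa_i=-1$ and $\tg=\langle\pa_1,\dots,\pa_m\rangle$. For a subspace $U$ of $F$ or $\D$, let $\gr U$ be the span of the lowest terms of its elements.

A finite-dimensional subalgebra $\h\subset\D$ is \emph{transitive} if $\gr\h\supset\tg$. Its elements without terms of degree $-1$ form a subalgebra $\h_0$, which acts on the fibre $E=\C^r$ at the origin. We use the following standard facts~\cite{bl,fu}.
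\begin{enumerate}[(a)]
\item The module $F$ is the coinduced module $\Hom_{U(\h_0)}(U(\h),E)$. Evaluation at the origin gives $\Hom_\h(V,F)=\Hom_{\h_0}(V,E)$ for any $\h$-module $V$, and $H^*(\h,F)\cong H^*(\h_0,E)$.
\item Conversely, let $(\h,\h_0)$ be a pair of codimension $m$ and $E$ an $r$-dimensional $\h_0$-module, both defined over~$K$. Then the coinduced module is given by a homomorphism $\h\to\D$ with transitive image, defined over~$K$. Its kernel is the largest ideal of $\h$ that lies in $\h_0$ and acts trivially on~$E$.
\item An $\h$-invariant space of vector or matrix series that all vanish at the origin is zero. An ideal of $\h$ contained in $\h_0$ consists of multiplication operators~$A(x)$.
\end{enumerate}

\subsection{Extensions of pairs}\label{ss:ext}
Let $V$ be an $\h$-module and $V_0$ an $\h_0$-invariant subspace. Following~\cite{dou}, let $C(\h,\h_0,V,V_0)$ be the kernel of the surjection of standard complexes $C(\h,V)\to C(\h_0,V/V_0)$. Suppose that $V$ is an abelian ideal of $\g$, with $\h=\g/V$, $\h_0=(\g_0+V)/V$ and $V_0=V\cap\g_0$. A linear section $\h\to\g$ taking $\h_0$ into $\g_0$ defines a $2$-cocycle of this complex. Its class in $H^2(\h,\h_0,V,V_0)$ determines the pair $(\g,\g_0)$ up to isomorphism~\cite[Theorem~2]{dou}.

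\subsection{Reduction to the base}
The next result is a version of~\cite[Theorem~1]{dou} for leaves of any dimension.

\begin{thm}\label{t4}
Let $(\g,\g_0)$ be an effective pair of codimension $n\ge1$, and let $\p$ be a minimal subalgebra strictly containing~$\g_0$. Put $r=\dim\p/\g_0$ and $m=n-r$, and let $\ag$ be the largest ideal of $\g$ in~$\p$. Then $(\g/\ag,\p/\ag)$ is an effective pair of codimension $m$, and one of the following holds.
\begin{enumerate}[I.]
\item The ideal $\ag$ is semisimple or zero, and $\g\cong\ag\times\g/\ag$.
\item There is an abelian ideal $V$ of $\g$ with $\p=\g_0+V$ and the following properties. Put $\h=\g/V$, $\h_0=\p/V$, $V_0=V\cap\g_0$ and $E=V/V_0$. Then $\h$ acts faithfully on the module $F$ coinduced from $E$, the natural map $V\to F$ is injective, and $(\h,\h_0)\cong(\cg\times\g/\ag,\ \cg\times\p/\ag)$ with $\cg$ reductive.
\end{enumerate}
\end{thm}

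\begin{proof}
Suppose that the radical of $\ag$ is non-zero. Then $\ag$ contains non-zero abelian ideals of $\g$, and we take a maximal one,~$V$. By the minimality of $\p$ we have $\g_0+V=\p$, and $E$ is an irreducible $\h_0$-module of dimension~$r$. The kernel of $V\to F$ is an ideal of $\g$ in $\g_0$, so it is zero.

Let $\bg/V$ be the kernel of $\h\to\D$. Then $\bg$ is an ideal of $\g$ in $\p$, and $[\bg,V]\subset V_0$. Effectiveness gives $[\bg,V]=0$. Since $\bg=V+(\bg\cap\g_0)$, the ideal $[\bg,\bg]$ lies in $\g_0$ and is zero as well. Thus $\bg=V$ by maximality.

The ideal $\cg=\ag/V$ consists of multiplication operators. Its radical is a solvable ideal of $\h_0$, so it acts on $E$ by scalars. The traceless parts of the elements of this radical form an $\h$-invariant space of series vanishing at the origin, so they are zero. A scalar series preserving the finite-dimensional space $V\ne0$ has an eigenvector and is therefore constant. Hence $\cg$ is semisimple, or the product of a semisimple algebra and the constants. A complementary ideal in $\h$ is the centralizer of $[\cg,\cg]$ in the first case, and the subalgebra of elements of this centralizer with zero trace on $V$ in the second.
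\end{proof}

\section{Invariant spaces of sections}\label{s:sec}

\subsection{Reduction to two variables}
For a finite-dimensional $\tg$-module $U$ and a subspace $R\subset\tg$, let $U^R$ be the subspace annihilated by~$R$. Let $\ell(U)$ be the minimum of $\dim U^R$ over all $R$ of dimension $\min(m,2)$. It is attained for generic~$R$. The function $\ell$ is $GL_m$-invariant and upper semicontinuous in~$U$. Let $B\subset GL_m$ be the Borel subgroup whose Lie algebra is spanned by the fields $x_i\pa_j$, $i\le j$.

\begin{lem}\label{l:cut}
Let $U\subset\C[x_1,\dots,x_m]^\rho$ be a finite-dimensional $\tg$-submodule. For every $N\ge1$,
\[
\ell(U)\ls\rho N^{(m-2)_+}+N^{-2}\dim U.
\]
In particular, if $m\ge2$ and $\dim U\le d$, then $\ell(U)\ls\rho^{2/m}d^{1-2/m}$.
\end{lem}

\begin{proof}
If $m\le2$, then $\ell(U)\le\rho$. Let $m\ge3$. A flag in $\C^\rho$ gives a filtration of $U$ with $\rho$ quotients contained in $\C[x]$, so we may assume that $\rho=1$. We may also assume that $N$ is an integer. By Borel's fixed point theorem, the closure of the $GL_m$-orbit of $U$ in a Grassmannian contains a $B$-fixed submodule. By semicontinuity we may suppose that $U$ itself is $B$-fixed, and hence spanned by monomials.

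For $R=\langle\pa_1,\pa_2\rangle$ the space $U^R$ is spanned by monomials in $x_3,\dots,x_m$. At most $(2N)^{m-2}$ of them have all exponents below~$2N$. Any other one has the form $x_j^{2N}w$ with $j\ge3$, and then $U$ contains the $N^2$ monomials $x_1^ax_2^bw$ with $0\le a,b<N$. So at most $N^{-2}\dim U$ monomials $w$ occur, each for at most $m-2$ values of~$j$.

The last assertion is trivial for $\rho>d$. Otherwise take $N=(d/\rho)^{1/m}$.
\end{proof}

In the next lemma $\s$ is either zero or $\slg(2,\C)$, and we write $(M,M')=\dim\Hom_\s(M,M')$.

\begin{lem}\label{l:hom}
Let $\el=\s\ltimes T$ with $T$ abelian, and let $R$ be a subspace of dimension at most $2$ in the space $T^\s$ of invariants. Let $V\subset F'$ and $M$ be $\el$-modules, where $V$ and $M$ are finite-dimensional and $T$ acts on them nilpotently. Put $\widetilde V=\{f\in F'\mid Tf\subset V\}$. Then
\[
\dim\Hom_\el(M,F'/V)\le2\,(M,\widetilde V^R)+(V,M^R).
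\]
\end{lem}

\begin{proof}
Filter $M$ by the submodules $M_i=\{v\mid T^iv=0\}$. Since $R$ acts trivially on the quotients, $\dim\Hom_{\s\times R}(M,V)\le(M,V^R)$. In the same way, $\dim\Hom_{\s\times R}(V,M)\le(V,M^R)$.

The obstruction to lifting $\varphi\in\Hom_\el(M,F'/V)$ to an $(\s\times R)$-map $M\to F'$ lies in
\[
H^1(\s\times R,\Hom(M,V))=H^1(R,\Pi),\qquad\Pi=\Hom_\s(M,V).
\]
If $R=0$, this space is zero. Otherwise the Koszul complex of $\Pi$ has zero Euler characteristic, so $\dim H^1=\dim H^0+\dim H^2$. Here $H^0=\Hom_{\s\times R}(M,V)$. The space $H^2$ is zero for $\dim R=1$, and for $\dim R=2$ it is dual to $(\Pi^*)^R=\Hom_{\s\times R}(V,M)$. So the obstructions form a space of dimension at most $(M,V^R)+(V,M^R)$.

It remains to count the $(\s\times R)$-maps $\psi\colon M\to F'$ that commute with $T$ modulo~$V$. If such a map vanishes on $M_i$, it sends $M_{i+1}$ into $\widetilde V^R$. Hence these maps form a space of dimension at most $\sum_i(M_{i+1}/M_i,\widetilde V^R)=(M,\widetilde V^R)$. Finally, $V^R\subset\widetilde V^R$.
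\end{proof}

\begin{cor}
Let $0\ne V\subset F$ and $M$ be finite-dimensional nilpotent $\tg$-modules. Then
\begin{equation}\label{e:hom}
\dim\Hom_\tg(M,F/V)\ls\ell(V)\dim M+\ell(M)\dim V.
\end{equation}
\end{cor}

\begin{proof}
Take $\s=0$, $T=\tg$ and $R$ generic of dimension $\min(m,2)$. The gradient maps $\widetilde V^R$ to $(V^R)^m$ with kernel $\C^r$, so $\dim\widetilde V^R\ls\ell(V)$.
\end{proof}

\subsection{Parameters of a submodule}
Let $\h\subset\D$ be a transitive subalgebra defined over $K$, and let $V\subset F$ be a non-zero $\h$-submodule of dimension at most~$d$.

\begin{lem}\label{l:tan}
The submodule $V$ costs at most $\dim\Hom_\h(V,F/V)$ parameters, and
\[
\dim\Hom_\h(V,F/V)\ls d\,\ell(\gr V)\ls d^{\omega(m)}.
\]
\end{lem}

\begin{proof}
Let $v_1,v_2,\dots$ be a reduced echelon basis of $V$ with respect to the monomials, and let $K'$ be generated over $K$ by the coefficients of these series. A $K$-derivation $\theta\colon K'\to\C$, applied coefficientwise, gives a map $v_i\mapsto\theta v_i+V$. This map commutes with $\h$ because $\h$ is defined over~$K$. Since $\theta v_i$ has zero coefficients at the pivot monomials, the map vanishes only for $\theta=0$. The derivations form a space of dimension at least $\trdeg_KK'$, which proves the first claim.

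Filter $\Hom_\h(V,F/V)$ by the amount by which a map raises the order of vanishing. As $V$ is finite-dimensional, this filtration is separated and bounded below. The leading term of a map commutes with $\gr\h\supset\tg$. So the associated graded space embeds in $\Hom_\tg(\gr V,F/\gr V)$, and we apply~\eqref{e:hom} and Lemma~\ref{l:cut}.
\end{proof}

For line bundles there is a sharper bound. Its proof uses the usual model of a non-commutative Hilbert scheme by matrices with a cyclic vector (see~\cite{ll}).

\begin{lem}\label{l:hilb}
If $r=1$ and $m\ge1$, then $V$ costs at most $\eta_m(d)$ parameters.
\end{lem}

\begin{proof}
Put $e=\dim V$. Evaluation at the origin is a cyclic vector of the module $V^*$, on which $\h_0$ acts by a character $\chi$ defined over~$K$. By~\ref{ss:bun}(a), the module $V^*$ with this vector determines $V\subset F$.

Let $Z$ be the $K$-variety of triples $(\eps,\rho,v)$, where $\eps\in\C$, $\rho$ is a linear map from $\h$ to $e\times e$ matrices, $v\in\C^e$ is cyclic for $\rho(\h)$, and
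\[
[\rho(X),\rho(Y)]=\eps\rho([X,Y])\quad(X,Y\in\h),\qquad\rho(X)v=\eps\chi(X)v\quad(X\in\h_0).
\]
Denote by $Z_\eps$ its fibres over~$\eps$. On $Z_0$ the matrices commute, so $\rho(\h_0)=0$. Thus $Z_0$ is a principal $GL_e$-bundle over $\Hilb^e(\C^m)$, and $\dim Z_0=e^2+\eta_m(e)$.

Let $Y$ be an irreducible component of $Z_1$, and let $Y'$ be the closure in $Z$ of the set of all $(\eps,\eps\rho,v)$ with $\eps\ne0$ and $(1,\rho,v)\in Y$. Then $Y'$ is irreducible, $GL_e$-invariant and of dimension $\dim Y+1$. We claim that it meets~$Z_0$. Take $(1,\rho,v)\in Y$ and split the filtration of $\C^e$ by the subspaces $U_k(\h)v$. Let $g_\eps$ act by $\eps^{-k}$ on the $k$-th summand. Then $g_\eps v=v$, and $g_\eps(\eps\rho)g_\eps^{-1}$ tends to the associated graded action as $\eps\to0$. The vector $v$ is still cyclic for this action, which proves the claim. By the principal ideal theorem $\dim Y\le\dim Z_0$.

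Now choose a basis of $V^*$ obtained by applying words in a $K$-basis of $\h$ to the cyclic vector. It gives a point of $Z_1$ whose coordinates generate a field $K'\supset K$, and $V$ is defined over~$K'$. Move this point by a matrix $g$ whose entries are algebraically independent over~$K'$. The new point generates $K'(g)$, since the columns of $g$ are the same words applied to the new cyclic vector. Hence $\trdeg_KK'+e^2\le\dim Z_1\le e^2+\eta_m(d)$.
\end{proof}

\section{Estimates for cohomology}\label{s:coh}

\subsection{Graded algebras of first order operators}
The key point is that a large algebra can only preserve spaces of functions that are thin in one direction. The restrictions on weights in the proof are of the kind familiar from graded transitive algebras~\cite{post}.

\begin{lem}\label{l:thin}
Let $r=1$, $m\ge3$ and $\gamma=1-\frac2{m-1}$. Let $\h\subset\D$ be a graded subalgebra of dimension $D\le d$ containing $\tg$, and let $V\ne0$ be a graded submodule of $F$ of dimension at most~$d$. Then
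\begin{enumerate}[(i)]
\item $\ell(\h)\ls d^\gamma$;
\item $D\,\ell(V)\ls d^{1+\gamma}$;
\item $\ell(V)\ls d^\gamma+d^{1-2/m}D^{-c}$, where $c=\frac2{m^2(m-1)}$.
\end{enumerate}
\end{lem}

\begin{proof}
The conditions on $(\h,V)$ are closed in a product of Grassmannians. As in Lemma~\ref{l:cut}, we may therefore assume that both spaces are $B$-fixed. Then $V$ is spanned by monomials and $\h$ by weight vectors. Write $\eps_1,\dots,\eps_m$ for the standard basis of the weight lattice. A weight vector of $\D$ is either $x^w(c_0+\sum c_jx_j\pa_j)$ with $w\ge0$, or a multiple of $x^\alpha\pa_j$ with $\alpha_j=0$.

We claim that $\h$ has no weight $w\ge0$ with some $w_i\ge2$. Otherwise differentiation gives a non-zero element $X=x_i^2(c_0+\sum c_jx_j\pa_j)$ of~$\h$. If $c_i\ne0$, then $X$ and $[\pa_i,X]$ project to non-zero multiples of $x_i^3\pa_i$ and $x_i^2\pa_i$, which generate an infinite-dimensional algebra. So $c_i=0$. Then $(\ad X)^k\pa_j=(-c_j)^kx_i^{2k}\pa_j$ for $j\ne i$ and all $k$, which forces $c_j=0$. Finally, $c_0x_i^2$ preserves $V$ only if $c_0=0$. This proves the claim.

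Next, $\h$ contains no $x^\alpha\pa_j$ with $j<m$ and $\alpha_m\ge3$. Otherwise it would contain $x_m^3\pa_j$ and, by $B$-invariance, the non-zero element $[x_j\pa_m,x_m^3\pa_j]$ of weight $2\eps_m$. Thus all coefficients of elements of $\h$ have degree at most $2$ in $x_m$, and all weights satisfy $-1\le w_m\le2$. As a module over $\langle\pa_1,\dots,\pa_{m-1}\rangle$, the algebra $\h$ lies in $\C[x_1,\dots,x_{m-1}]^{3(m+1)}$. Lemma~\ref{l:cut} in $m-1$ variables now gives~(i).

Let $k$ be the largest exponent of $x_m$ in~$V$. Then $V\subset\C[x_1,\dots,x_{m-1}]^{k+1}$, and the same lemma gives
\begin{equation}\label{e:k}
\ell(V)\ls(k+1)^{\frac2{m-1}}d^\gamma.
\end{equation}
Since $V$ contains $x_m^k$ and is $B$-fixed, it contains all monomials of degree at most~$k$.

Let $w$ be a weight of $\h$, and let $0\le i<k$. A non-zero first order operator cannot annihilate all of $x_m^i,\ x_1x_m^i,\dots,x_mx_m^i$. Hence $V$ contains a monomial with exponent $w+i\eps_m+\eps_j$ for some $0\le j\le m$, where $\eps_0=0$. This exponent, together with $j$ and $w_m$, determines $w$ and~$i$. So each monomial arises at most $4(m+1)$ times. As $\h$ has at least $D/(m+1)$ weights, we get $kD\ls d$. Thus $(k+1)D\ls d$, and (ii) follows from~\eqref{e:k} because $\frac2{m-1}\le1$.

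For (iii), let $e$ be the top degree of $\h$, so that $D\ls(e+2)^m$. Suppose that $e,k\ge2$. The part of $\D$ of degree $e$ is the sum of three irreducible $GL_m$-modules, with highest vectors $x_1^{e+1}\pa_m$, $x_1^e\sum x_j\pa_j$ and~$x_1^e$. The weight $e\eps_1$ was excluded above, so $x_1^{e+1}\pa_m\in\h$. Put $i=\lfloor k/2\rfloor$, and let $u$ be any monomial in $x_2,\dots,x_m$ of degree at most $k-i$. Applying this field $i$ times to $ux_m^i$ and then differentiating, we see that $x_1^au\in V$ for all $a\le(e+1)i$. Therefore $ek^m\ls d$, and so $D^{1/m}k^m\ls d$. The last inequality also holds if $e\le1$, since then $D$ is bounded. In all cases $k+1\ls1+d^{1/m}D^{-1/m^2}$, and~\eqref{e:k} gives~(iii).
\end{proof}

\subsection{The space of extensions}

\begin{lem}\label{l:coh}
Let $\h\subset\D$ be transitive, let $V\subset F$ be a submodule mapping onto $E$ with kernel $V_0$, and let $\dim\h,\dim V\le d$. Then
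\[
\dim H^2(\h,\h_0,V,V_0)\ls d^{\omega(m)}.
\]
If $r=1$ and $m\ge3$, this dimension is $O(d^{\omega(m-1)})$.
\end{lem}

\begin{proof}
Choose bases of $\h$ and $V$ whose lowest terms are bases of $\gr\h$ and $\gr V$. The dilations $x\mapsto\eps x$, with a rescaling of these bases, give a family of differentials on the finite-dimensional space $C(\h,\h_0,V,V_0)$. Its limit at $\eps=0$ is the differential for $\gr\h$ and $\gr V$. Cohomology can only grow in the limit. So we may assume that $\h$ and $V$ are graded and $\tg\subset\h$.

The kernel $C'$ of $C(\h,F)\to C(\h_0,E)$ is acyclic by~\ref{ss:bun}(a). The exact sequence
\[
0\to C(\h,\h_0,V,V_0)\to C'\to C(\h,F/V)\to0
\]
then gives $H^2(\h,\h_0,V,V_0)\cong H^1(\h,F/V)$. Restrict this cohomology to~$\tg$. Since $H^1(\tg,F)=0$ by the Poincar\'e lemma, $H^1(\tg,F/V)$ embeds in $H^2(\tg,V)$ and has dimension $O(d)$. A class in the kernel of the restriction is represented by a cocycle vanishing on $\tg$, and such a cocycle lies in $\Hom_\tg(\h,F/V)$. By~\eqref{e:hom},
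\[
\dim H^1(\h,F/V)\ls d+\ell(V)\dim\h+d\,\ell(\h).
\]
Both $V$ and $\h$ are $\tg$-submodules of $\C[x]^{m+r^2}$, so Lemma~\ref{l:cut} gives the first estimate. Parts (i) and (ii) of Lemma~\ref{l:thin} give the second, because $1+\gamma=\omega(m-1)$.
\end{proof}

\section{Non-solvable Lie algebras}\label{s:ns}

Here we show that a subalgebra $\slg(2,\C)$ saves one variable in Lemma~\ref{l:tan}.

\begin{lem}\label{l:ns}
Let $r=1$ and $m\ge3$. If $\h\subset\D$ is transitive and non-solvable, and $V\subset F$ is a submodule of dimension at most $d$, then
\[
\dim\Hom_\h(V,F/V)\ls d^{\omega(m-1)}.
\]
\end{lem}

The proof occupies the rest of this section. We keep the notation $\gamma=1-\frac2{m-1}$, so that $\omega(m-1)=1+\gamma$.

\subsection{Contraction to an orbit}
Choose a subalgebra $\s\cong\slg(2,\C)$ of~$\h$. Multiplication operators commute, so $\s$ acts non-trivially on the base. The algebra $\h$ can be realized by holomorphic operators on a local homogeneous line bundle, and moving the base point amounts to applying an inner automorphism of~$\h$. After replacing $\s$ by a conjugate, we may thus assume that its orbits near the origin have constant dimension $k\in\{1,2,3\}$. By the Frobenius theorem there are coordinates $u_1,\dots,u_k,y_1,\dots,y_{m-k}$ in which the orbits are given by $y=\mathrm{const}$.

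Now pass to lowest terms with respect to the degree in~$y$. The module $F$ becomes $F'=\A\otimes\C[y]$, where $\A=\C[[u]]$, and $\s$ acts on the first factor only, transitively in~$u$. The terms of degree $-1$ of the elements of $\h$ form an abelian algebra and $\s$-module
\[
T\subset\C[[u]]\otimes\langle\pa_{y_1},\dots,\pa_{y_{m-k}}\rangle,
\]
whose values at $u=0$ span all directions~$\pa_y$. Put $\el=\s\ltimes T$. The leading term argument of Lemma~\ref{l:tan} applies to this filtration too. It is therefore enough to bound $\dim\Hom_\el(V,F'/V)$ for a graded $\el$-submodule $V\subset F'$ of dimension at most~$d$.

Let $m_j$ be the multiplicity in $\A$ of the irreducible $\s$-module with highest weight~$j$. By~\ref{ss:bun}(a) we have $m_j\le j+1$. If $k\le2$, then $m_j\le1$, since the stabilizer in $\s$ is non-zero and a non-zero element of $\s$ has one-dimensional eigenspaces in every irreducible module.

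The space $T^\s$ consists of fields with constant coefficients. Put $p=\dim T^\s$ and $q=m-k-p$. If $k=1$, the stabilizer is a Borel subalgebra, so all finite-dimensional submodules of the module of functions $\C[[u]]$ are trivial, and $q=0$.

The module $\widetilde V=\{f\in F'\mid Tf\subset V\}$ is graded, and its part of degree zero is~$\A$. Let $W$ be the sum of $V$ and the part of $\widetilde V$ of positive degree. This is an $\el$-module. Any $m-k$ elements of $T$ that are independent at $u=0$ have common kernel $\A$, so $\dim W\ls d$. Let $R\subset T^\s$ be a generic subspace of dimension $\min(p,2)$. Since $\widetilde V^R\subset\A+W^R$ and $(V,\A)\le d$, Lemma~\ref{l:hom} gives
\[
\dim\Hom_\el(V,F'/V)\ls d+(W,W^R).
\]
Let $W_j\subset W$ be the space of highest vectors of weight $j$, and put $a_j=\dim W_j$ and $b_j=\dim W_j^R$. Then $\sum(j+1)a_j\ls d$, and it remains to prove that
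\begin{equation}\label{e:goal}
(W,W^R)=\sum_ja_jb_j\ls d^{1+\gamma}.
\end{equation}

\subsection{Multiplicities of highest weights}
We claim that for every integer $N\ge\max(j,1)$,
\begin{equation}\label{e:b}
b_j\ls m_jN^{q+(p-2)_+}+d/N^2.
\end{equation}

An irreducible module is spanned by the $SL_2$-translates of its highest vector. So there are highest vectors $X_1,\dots,X_q\in T$ of positive weights and translates $X_1',\dots,X_q'$ of them such that the values $X_a'(0)$ complete a basis of $T^\s$ to a basis of $\langle\pa_y\rangle$. Let $U\subset W_j$ be the common kernel of $X_1^N,\dots,X_q^N$.

If $X_a$ has weight $\lambda\ge1$, then $X_a^iW_j\subset W_{j+i\lambda}$. For $i\le N$ this subspace has dimension at least $\dim X_a^NW_j$. Consequently
\[
\dim W\ge\dim X_a^NW_j\cdot\sum_{i=0}^N(j+i\lambda+1)\ge\tfrac12N^2\dim X_a^NW_j,
\]
and $U$ has codimension $O(d/N^2)$ in~$W_j$.

Let $Y\in\s$ be the lowering operator. Since $T$ is abelian, $[Y,X_a^{i+1}]=(i+1)[Y,X_a]X_a^i$. So $X_a^iv=0$ implies $X_a^{i+1}Yv=0$. It follows that, for $w\in U$, the operator $X_a^{2N}$ annihilates the whole $\s$-module generated by~$w$. This module is $SL_2$-invariant, so $(X_a')^{2N}$ annihilates it too.

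Suppose in addition that $T^\s w=0$. Then the values of this module at $u=0$ lie in the space $\Pi$ of polynomials annihilated by $T^\s$ and by all $X_a'(0)^{2N}$, and $\dim\Pi=(2N)^q$. By~\ref{ss:bun}(c) the module itself lies in $\A\otimes\Pi$. Hence the number $\rho=\dim U^{T^\s}$ is at most $m_j(2N)^q$.

The nilpotent $T^\s$-module $U$ embeds in the sum of $\rho$ polynomial rings in $p$ variables, because its dual has $\rho$ generators. Lemma~\ref{l:cut} gives $\dim U^R\ls\rho N^{(p-2)_+}+d/N^2$. Adding the codimension of $U$, we obtain~\eqref{e:b}.

\subsection{Proof of~\eqref{e:goal}}
Put $L=\lceil d^{1/(m-1)}\rceil$. Then $d/L^2\le d^\gamma$ and $L^{m-3}\ls d^\gamma$. The indices $j$ for which
\begin{equation}\label{e:good}
b_j\ls(j+1)d^\gamma
\end{equation}
contribute $O(d^{1+\gamma})$ to the sum. For $j>L$ this inequality holds because $b_j\le a_j\ls d/(j+1)$.

Let $j\le L$. The exponent $q+(p-2)_+$ is at most $m-3$ in each of the following cases: $k=3$; $k=2$ and $p\ge1$; $k=1$, where $q=0$ and $p=m-1$. In these cases~\eqref{e:b} with $N=L$ gives~\eqref{e:good}.

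There remains the case $k=2$, $p=0$. Here $R=0$, $b_j=a_j$ and $m_j\le1$, so~\eqref{e:b} reads $a_j\ls N^{m-2}+d/N^2$. Put $L'=\lceil d^{1/m}\rceil$. For $L'\le j\le L$ take $N=j$. Then $a_j\ls j^{m-2}\le jL^{m-3}$, which is~\eqref{e:good}. For $j<L'$ take $N=L'$. Then $a_j\ls(L')^{m-2}$, and
\[
\sum_{j<L'}a_j^2\ls(L')^{2m-3}\ls d^{2-3/m}\le d^{1+\gamma},
\]
since $m\ge3$. This proves~\eqref{e:goal} and Lemma~\ref{l:ns}.\qed

\section{Proof of Theorems~\ref{t1}--\ref{t3}}\label{s:proof}

We first show by induction on $n$ that every effective pair of codimension $n$ with $\dim\g\le d$ satisfies
\begin{equation}\label{e:ind}
\prm(\g,\g_0)\ls d^{\omega(n-1)}.
\end{equation}
The case $n=0$ is trivial. For $n\ge1$ apply Theorem~\ref{t4}. The base $(\g/\ag,\p/\ag)$ has codimension $m\le n-1$, so it costs $O(d^{\omega(n-2)})$ parameters. Complex reductive Lie algebras are defined over $\Q$ and cost nothing.

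In case~I it only remains to choose the subspace $\g_0\subset\g$, which costs at most $nd$ parameters. So $\prm(\g,\g_0)\ls d^{\omega(n-2)}$.

In case~II the pair $(\h,\h_0)$ is defined over the same field as the base, and the $\h_0$-module $E$ costs at most $r^2d$ parameters. The embedding $\h\subset\D$ is then defined over the resulting field. Next we choose $V\subset F$, which also fixes $V_0$, and finally the class of the extension as in~\ref{ss:ext}. Writing $\kappa$ for the cost of $V$, we get
\[
\prm(\g,\g_0)\le O(d^{\omega(n-2)})+\kappa+\dim H^2(\h,\h_0,V,V_0).
\]
By Lemmas~\ref{l:tan} and~\ref{l:coh}, the last two terms are $O(d^{\omega(m)})$. This proves~\eqref{e:ind}. It also shows that $\prm(\g,\g_0)\ls d^{\omega(n-2)}$ whenever $r\ge2$.

Now let $n\ge4$. The only pairs that can have more than $O(d^{\omega(n-2)})$ parameters are those of case~II with $r=1$ and $m=n-1\ge3$. For them, $V$ has one-dimensional orbits, and the second estimate of Lemma~\ref{l:coh} gives
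\begin{equation}\label{e:fin}
\prm(\g,\g_0)\le\kappa+O(d^{\omega(n-2)}).
\end{equation}

By Lemma~\ref{l:hilb} we have $\kappa\le\eta_{n-1}(d)$, which is the upper bound in Theorem~\ref{t1}. The lower bound follows from~\eqref{e:low1} and the inequality $\eta_m(e+1)\le\eta_m(e)+O(e)$. To see this inequality, note that an ideal $I$ of codimension $e+1$ lies in an ideal $I'$ of codimension $e$ with $\mathfrak mI'\subset I$ for some maximal ideal~$\mathfrak m$. So $I$ is determined by $I'$, by $\mathfrak m$ and by a hyperplane in $I'/\mathfrak mI'$, and $I'$ has at most $me+1$ generators. The remaining assertions of Theorem~\ref{t1} follow from~\eqref{e:ind} and Example~\ref{ex3}.

If $\g$ is non-solvable, so is $\h$. Lemmas~\ref{l:tan} and~\ref{l:ns} then give $\kappa\ls d^{\omega(n-2)}$, and~\eqref{e:fin} yields the upper bound in Theorem~\ref{t2}. The lower bound follows from~\eqref{e:low2} and Example~\ref{ex3}.

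Finally, apply Lemma~\ref{l:tan}, and Lemma~\ref{l:thin}(iii) to $\gr\h$ and $\gr V$. Together with~\eqref{e:fin} they give
\[
\prm(\g,\g_0)\ls d^{\omega(n-2)}+d^{\omega(n-1)}(\dim\g/V)^{-c}.
\]
If $\prm(\g,\g_0)>Cd^{\omega(n-2)}$ with $C$ large enough, then the second term dominates, and $\g$ is solvable by Theorem~\ref{t2}. This proves Theorem~\ref{t3}.\qed

\section{Real case}\label{s:real}

For a real pair, define $\prm$ using subfields of $\R$, and let $\mu_n^\R(d)$ and $\nu_n^\R(d)$ be the corresponding maxima.

\begin{thm}
For every $n\ge4$ we have $\mu_n^\R(d)\asymp d^{2-\frac2{n-1}}$ and $\nu_n^\R(d)\asymp d^{2-\frac2{n-2}}$.
\end{thm}

\begin{proof}
The complexification of an effective pair is effective. In the notation of~\eqref{e:ros}, a real pair gives a real point $x\in X_i$ with real image $z\in Z_i$. The orbit $P(\R)x$ is open in the set of real points of the fibre over~$z$. By the Tarski--Seidenberg principle it contains a point defined over the real closure of $\Q(z)$. So a real pair has the same number of parameters as its complexification, and the upper bounds follow from Theorems~\ref{t1} and~\ref{t2}.

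For the lower bounds, choose the ideals of Example~\ref{ex3} with algebraically independent real parameters and with support away from the origin, and use them in Examples~\ref{ex1} and~\ref{ex2}.
\end{proof}

\appendix
\section{Summary of results}

Over both $\C$ and $\R$, the numbers of parameters of $d$-dimensional transitive algebras have the following orders of growth.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|cccc}
\text{number of variables}&4&5&6&n\\ \hline
\text{all algebras}&d^{4/3}&d^{3/2}&d^{8/5}&d^{2-2/(n-1)}\\
\text{non-solvable algebras}&d&d^{4/3}&d^{3/2}&d^{2-2/(n-2)}
\end{array}
\]
Over $\C$ the first row is asymptotically equal to $\dim\Hilb^d(\C^{n-1})$, so any asymptotic estimate for the Hilbert scheme carries over. For instance, Ramkumar and Sammartano~\cite{rs} proved that $\eta_3(d)\le3.64\,d^{4/3}$ for large~$d$. Together with Example~\ref{ex3} this gives
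\[
0.68\,d^{4/3}\le\mu_4(d)\le3.65\,d^{4/3}
\]
for large~$d$. For non-solvable algebras and for real algebras we have determined the order of growth but not the leading term.

\end{document}
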